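\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\mathcal{G}}

\title{The greedy base size of the product action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy algorithm builds a base for a permutation group $G$ of degree $n$ by repeatedly fixing a point in a largest orbit. Blaha proved that the result is within a factor $O(\log\log n)$ of the minimum base size $b(G)$. We study the algorithm for an arbitrary subgroup $G$ of a wreath product $L\wr S_k$ in product action that is transitive on the $k$ coordinates. Every non-basic primitive group has this form. We prove that every greedy base has length $O\bigl((b(G)+\lambda)(\log^* n)^7\bigr)$, where $\lambda$ depends only on $L$ and $\log^*$ is the iterated logarithm. We also show that a factor $\log^* n$ is needed for every primitive nonregular $L$. Thus, for a fixed component, the worst ratio of greedy to minimum base size, which Cameron conjectured to be bounded, is $(\log^* n)^{\Theta(1)}$. We obtain the same bounds for the greedy construction of distinguishing colorings.
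\end{abstract}

\section{Introduction}

Suppose that a finite group $G$ acts faithfully on a set of size $n$. A sequence of points is a {\em base} if only the identity fixes all of its terms, and $b(G)$ denotes the least length of a base. A sequence $\omega_1,\omega_2,\ldots$ is {\em greedy} if each $\omega_t$ lies in a largest orbit of the pointwise stabilizer of $\omega_1,\ldots,\omega_{t-1}$. In other words, each point makes the next stabilizer as small as possible. A {\em greedy base} is a greedy sequence stopped as soon as it becomes a base, and $\Gr(G)$ denotes the greatest length of a greedy base.

Distinguishing colorings can be described in the same terms. The {\em distinguishing number} $D(P)$ of a permutation group $P$ on $X$ is the least number of colors in a coloring of $X$ preserved only by the identity \cite{ac,tym}. If we let $P$ act on the set of all $q$-colorings of $X$, then a base of length $t$ is just a distinguishing coloring from a palette of $q^t$ colors. Here the greedy algorithm repeatedly superimposes the $q$-coloring that leaves the least symmetry.

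In \cite{blaha}, Blaha proved that $\Gr(G)=O(b(G)\log\log n)$ and gave intransitive groups attaining this bound. In \cite{cameron}, Cameron conjectured that $\Gr(G)=O(b(G))$ for primitive groups. This has been verified for groups with sporadic socle \cite{dv}, for groups with alternating socle apart from some actions on subsets \cite{dvrd}, for groups of diagonal type \cite{hrd}, and for groups of odd order \cite{bdr}. Minimum bases of wreath products are well understood. Chan \cite{chan} expressed the distinguishing number of a wreath product through a count of regular orbits, and Bailey and Cameron \cite{bc} used this to find the base size of the product action. For greedy bases in the general product action, we know of no earlier bound better than Blaha's.

Our aim is to find how well the greedy algorithm really performs on these groups. The difficulty is that the group permuting the coordinates may be any transitive group. Moreover, the algorithm may have to leave some coordinates untouched in order to break symmetry elsewhere.

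In Section \ref{s:product}, we state our main theorem: if $G\le L\wr S_k$ is transitive on the coordinates, then
$$\Gr(G)=O\bigl((b(G)+\lambda)(\log^* n)^7\bigr),$$
where $\lambda$ depends only on $L$. We derive consequences for primitive groups and for colorings. We then show that the algorithm quickly fixes part of any set of coordinates that has few images under the current group.

In Section \ref{s:top}, we use the structure of transitive groups to find enough such sets, and we complete the proof.

In Section \ref{s:lower}, we show with iterated wreath products that the factor $(\log^* n)^7$ cannot be lowered below $\log^* n$. In particular, it cannot be replaced by the constant of Cameron's conjecture.

All groups and sets are finite, and groups act on the right. We write $K_{(\mathcal A)}$ for the subgroup of $K$ fixing each member of a set $\mathcal A$ of points or blocks. The number of times that $\ln$ must be applied to $n$ to reach a value at most $1$ is $\log^* n$. Implied constants are absolute unless a subscript indicates otherwise. Greedy sequences are continued indefinitely, even after the stabilizer has become trivial.

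\section{The product action}\label{s:product}

We first recall the action. Let $L$ be a permutation group on a set $\Delta$ of size $q\ge2$. Let $P$ be a transitive permutation group on a set $X$ of size $k$, whose members we call {\em coordinates}. The wreath product $L\wr P$ acts on $X\times\Delta$ by $(x,y)^{(f,\sigma)}=(x^\sigma,y^{f(x)})$, as in \cite{chan}. It permutes the graphs of the functions $X\to\Delta$, and so acts faithfully on the set $\Delta^X$ of size $n=q^k$. This is the {\em product action}. A primitive group is {\em non-basic} if it embeds in such an action with $k\ge2$; see \cite{cameron}.

Our bound uses one parameter for each factor. For $P$, we put
$$\beta=\max\{1,\ k^{-1}\log_q|P|\}.$$
For $L$, put $b_L=\max\{1,b(L)\}$. Let $\delta$ be the largest number for which some probability distribution $\pi$ on $\Delta$ gives mass at most $q^{-\delta}$ to each point and to the fixed set of each nonidentity element of $L$. We put
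$$\lambda=b_L\ln(2b_L/\delta).$$
Clearly $\delta\le1$. Averaging the uniform distributions on $\Delta$ and on a base of length $b_L$ makes all of these masses at most $1-1/(4b_L)$. Hence $\delta\ge1/(4b_L\ln q)$, and
\begin{equation}\label{e:lambda}
\lambda=O\bigl(b_L\ln\ln(2q|L|)\bigr).
\end{equation}

\begin{thm}\label{t:main}
Every subgroup $G$ of $L\wr P$, in the product action, satisfies
$$\Gr(G)=O\bigl((\beta+\lambda)(\log^* n)^7\bigr).$$
If $G\neq 1$ and $G$ induces $P$ on $X$, then $\beta\le b(G)$.
\end{thm}

The last assertion is immediate from $|P|\le|G|\le n^{b(G)}$. A term like \eqref{e:lambda} is needed in general, as Blaha's examples show when $k=1$. Before the proof, we give two applications.

\begin{cor}\label{c:prim}
Let $G$ be a primitive group of degree $n$.

(1) If $G\le\Sym(\Delta)\wr S_k$ in product action and $|\Delta|=q$, then $\Gr(G)=O_q\bigl(b(G)(\log^* n)^7\bigr)$.

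(2) If $G$ is affine and its point stabilizer permutes the summands of a direct decomposition into $e$-dimensional subspaces over some finite field, then $\Gr(G)=O\bigl((b(G)+e\ln 2e)(\log^* n)^7\bigr)$.

(3) Suppose that the socle of $G$ is a power of a nonabelian simple group $T$. If $G$ has a regular normal subgroup, or is of product type with almost simple component, then $\Gr(G)=O\bigl(b(G)\ln\ln|T|\,(\log^* n)^7\bigr)$.
\end{cor}

\begin{proof}
A primitive subgroup of a product action is transitive on the coordinates, so (1) is immediate. For (2), take $L$ to be the affine group in dimension $e$. Then $b_L\le e+1$, and the uniform distribution gives $\delta\ge1/e$.

For (3), we use the fact that $T$ is $2$-generated \cite{ag}, so $|\Aut T|\le|T|^2$. If $G$ has a regular normal subgroup, we take $L$ to be the holomorph of $T$, and $b_L\le3$. Otherwise $L$ is primitive with socle $T$, and $T^k\le G$. Every primitive group $L$ of degree $q$ has $b(L)=O(\log_q|L|)$ by \cite{dhm}, so $b_L=O(\log_q|T|)=O(b(G))$. Now apply \eqref{e:lambda}.
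\end{proof}

\begin{cor}\label{c:color}
Let $P$ be transitive of degree $k\ge2$. Greedily superimposing $2$-colorings produces a distinguishing coloring in $O\bigl(\ln D(P)\,(\log^* k)^7\bigr)$ rounds.
\end{cor}

\begin{proof}
Take $L=1$ and $q=2$, and note that $|P|\le D(P)^k$.
\end{proof}

For the proof of Theorem \ref{t:main}, we fix a greedy sequence $\omega_1,\omega_2,\ldots$ for $G$ and let $K_t$ be the stabilizer of its first $t$ terms. A coordinate $x$ is {\em settled} at time $t$ if $K_t$ fixes $\{x\}\times\Delta$ pointwise. We must bound the time at which every coordinate is settled.

For $K\le G$ and $F\subseteq X$, let $K_{[F]}$ be the pointwise stabilizer of $F\times\Delta$ in $K$, and put
$$\rho_K(F)=\log_q|K:K_{[F]}|,\qquad \gamma_K(F)=\log_q|K:K_{(F)}|.$$
Both functions are nondecreasing in $F$ and in $K$, and
$$\gamma_K(F)\le\rho_K(F)\le\gamma_K(F)+b_L|F|.$$
Let $R$ be the set of restrictions of elements of $K$ to $F\times\Delta$, so that $|R|=q^{\rho_K(F)}$. For $u\in R$, let $d(u)$ count the $x\in F$ for which $u$ is not the identity on $\{x\}\times\Delta$.

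We first bound a weight enumerator of $R$. The sampling argument is in the spirit of Karger's work on matroids \cite{karger}.

\begin{lemma}\label{l:Z}
Suppose that $\mu>0$ and $\rho_K(F)-\rho_K(F\setminus S)\le\mu|S|$ for all $S\subseteq F$. For $z\ge0$, let $Z(z)=\sum_{u\in R}q^{-zd(u)}$. Then
$$\log_qZ(z)\le e^{-z/(2\mu)}\rho_K(F).$$
\end{lemma}

\begin{proof}
Form $W\subseteq F$ by including each coordinate independently with probability $1-q^{-z}$. Let $R_W$ be the set of restrictions of elements of $K_{[W]}$. Then
$$Z(z)=\mathbb E|R_W|,\qquad -Z'(z)=\ln q\cdot\mathbb E\sum_{u\in R_W}d(u).$$
Let $S$ be the set of $x\in F$ for which $K_{[W]}$ does not fix $\{x\}\times\Delta$ pointwise. Each $x\in S$ contributes to $d(u)$ for at least half of the $u\in R_W$. Also $K_{[W]}=K_{[F\setminus S]}$, so $\log_q|R_W|\le\mu|S|$. By the convexity of $y\ln y$,
$$-Z'(z)\ge\frac1{2\mu}\,\mathbb E\bigl(|R_W|\ln|R_W|\bigr)\ge\frac1{2\mu}Z(z)\ln Z(z).$$
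Thus $(\ln Z)'\le-(\ln Z)/(2\mu)$, and we integrate from $Z(0)=|R|$.
\end{proof}

Next we compare the greedy choice with its recolorings on $F$. The probability estimate is a local form of the one in \cite{cns,rs}.

\begin{lemma}\label{l:step}
Let $K=K_t$, and write $\rho=\rho_K(F)$, $\gamma=\gamma_K(F)$, and $\rho'=\rho_{K_{t+1}}(F)$. Suppose that the hypothesis of Lemma \ref{l:Z} holds both for $\rho_K$ and for $\gamma_K$. Then
$$\rho'\le e^{-\delta/(4\mu)}\rho,\qquad \rho-\rho'\ge\frac{\gamma}{4\mu+1},\qquad \rho-\rho'\ge\frac{\rho-\gamma}{b_L}.$$
\end{lemma}

\begin{proof}
Let $\omega=\omega_{t+1}$, and let $\omega'$ agree with $\omega$ outside $F$. The groups $K_\omega$ and $K_{\omega'}$ have the same intersection with $K_{[F]}$, and $|K_\omega|\le|K_{\omega'}|$ because $\omega$ is greedy. Hence $\rho'\le\rho_{K_{\omega'}}(F)$. Call $u\in R$ {\em consistent} if it maps $(x,\omega'(x))$ into the graph of $\omega'$ for every $x\in F$. For each choice of $\omega'$, there are then at least $q^{\rho'}$ consistent elements.

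Choose the values of $\omega'$ on $F$ independently according to $\pi$. The coordinates of $F$ moved by $u$ split into cycles and into paths that leave $F$. Consistency determines all values on a path, and all but one of the values on a cycle. At a coordinate fixed by $u$, the value must lie in the fixed set of the corresponding element of $L$. So $u$ is consistent with probability at most $q^{-\delta d(u)/2}$, and Lemma \ref{l:Z} gives the first inequality.

Now choose the values uniformly. If $u$ moves $d_0$ coordinates of $F$, it is consistent with probability at most $q^{-d_0/2}$. Each restriction to $F$ arises from $q^{\rho-\gamma}$ members of $R$. Applying Lemma \ref{l:Z} to the group induced by $K$ on $X$ gives $\rho'\le\rho-\gamma+e^{-1/(4\mu)}\gamma$. The second inequality follows, since $1-e^{-y}\ge y/(1+y)$.

Finally, view $N=K_{(F)}/K_{[F]}$ as a subgroup of $L^F$. It has a base consisting of $b_L$ constant functions, and one of these has a stabilizer of order at most $|N|^{1-1/b_L}$. Taking it as $\omega'$ on $F$ gives $q^{\rho'}\le q^\gamma|N|^{1-1/b_L}$. This is the third inequality.
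\end{proof}

The following lemma is all that we will need to know about greedy sequences in Section \ref{s:top}.

\begin{lemma}\label{l:settle}
Suppose that $F\ne\emptyset$ and $\gamma_{K_t}(F)\le B|F|$. Then some coordinate of $F$ is settled after $O(B+\lambda+\log^* n)$ further steps.
\end{lemma}

\begin{proof}
At each time, let $\mu$ be the minimum of $(\rho_K(F')+\gamma_K(F'))/|F'|$ over nonempty $F'\subseteq F$, where $K$ is the current stabilizer. Initially $\mu\le2B+b_L$, and we are done when $\mu=0$.

Suppose that $\mu>0$, and let $F'$ attain the minimum. Deleting $S$ from $F'$ lowers $\rho_K+\gamma_K$ by at most $\mu|S|$. Both functions are monotone, so Lemma \ref{l:step} applies to $F'$. Its last two inequalities give $\rho+\gamma\le(8\mu+2+b_L)(\rho-\rho')$. Using also its first inequality, we see that the next value $\mu'$ satisfies
$$\mu'\le\mu-\frac{\mu}{8\mu+2+b_L}\qquad\text{and}\qquad\mu'\le2\mu e^{-\delta/(4\mu)}.$$
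While $\mu\ge b_L$, each step lowers $\mu$ by at least $1/11$. After that, each step multiplies it by at most $1-1/(11b_L)$. So $\mu\le\delta/8$ after $O(B+\lambda)$ steps. From then on, each step replaces $y=\delta/(4\mu)$ by at least $e^y$. A nonzero value of $\mu$ is at least $(\log_q2)/k$, which forces $y\le n$. Hence $\mu=0$ after $O(\log^* n)$ more steps.
\end{proof}

Since the greedy sequence is fixed, this conclusion holds for all sets $F$ at once. In particular, we may apply it at time $t$ to a set defined in terms of a later stabilizer.

\section{The top group}\label{s:top}

We will filter $P$ by block systems and show that the greedy algorithm fixes the blocks from the largest to the smallest. Blocks of logarithmic size would satisfy the hypothesis of Lemma \ref{l:settle}, were it not for large alternating groups acting inside them. Such a group may act simultaneously on distant blocks, and most of our work goes into dealing with this.

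The {\em $0$-blocks} are the single coordinates. If there is more than one $(j-1)$-block, let $M_j$ be a minimal normal subgroup of the group induced by $P$ on the $(j-1)$-blocks. The {\em $j$-blocks} are the unions of its orbits. Each $j$-block has size $m_j$ and consists of $d_j\ge2$ blocks of level $j-1$, its {\em children}. Thus $m_j\ge2^j$. Let $Q_j$ be the group induced on the children of a $j$-block by its stabilizer.

Call level $j$ {\em alternating} if $d_j\ge\max\{7,m_{j-1}^2\}$ and $M_j$ induces $\Alt(d_j)$ on the children of each $j$-block. Call it {\em heavy} if, in addition, $\ln d_j>\sqrt{m_{j-1}}$.

\begin{lemma}\label{l:levels}
If level $j$ is not alternating, then $\ln|Q_j|=O(m_j^{3/4})$. The sum of $(\ln|Q_j|)/m_j$ over all levels that are not heavy is $O(1)$. There are $O(\log^* n)$ heavy levels.
\end{lemma}

\begin{proof}
Suppose that $j$ is not alternating. Write $d=d_j$, and let $M$ be the group induced by $M_j$ on the children of a $j$-block. If $M=\Alt(d)$, then $d<7$ or $d<m_j^{2/3}$, and we use $\ln|Q_j|\le d\ln d$. So assume that $M\neq\Alt(d)$, and write $M=T^r$ with $T$ simple.

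Choose a minimal set of factors with transitive product. Adjoining them one at a time at least doubles the orbit length each time. The remaining factors centralize a transitive group, so their product has order at most $d$. Hence $r\le2\log_2d$.

We claim that $\ln|T|=O(\sqrt d\ln d)$. This is clear if $T$ is cyclic. Otherwise a factor $T$ acts primitively on some system of $c\le d$ blocks in one of its orbits. By Mar\'oti's theorem \cite{maroti}, a primitive group of degree $c$ not containing $\Alt(c)$ has order less than $50c^{\sqrt c}$. So we may assume that $T=\Alt(c)$ with $c\ge7$ and $c-1>\sqrt d$. The blocks then have size less than $c-1$, and $\Alt(c-1)$ is transitive on one of them, so they are singletons. Thus $T$ has fewer than $c$ orbits, each of size $c$. Any other factor fixes these orbits and centralizes $\Alt(c)$ on each, so there is no other factor. This gives $M=\Alt(d)$, a contradiction.

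Now $M$ is transitive, normal in $Q_j$, and generated by $2r$ elements \cite{ag}. Therefore $|Q_j|\le d|\Aut M|\le d|T|^{2r^2}$, which proves the first assertion.

If $j$ is alternating but not heavy, then $(\ln|Q_j|)/m_j\le m_{j-1}^{-1/2}$. Together with $m_j\ge2^j$, this proves the second assertion. The third holds because $m_j>\exp\sqrt{m_{j-1}}$ at each heavy level.
\end{proof}

Let $h$ be the larger of $\log^* n$ and the number of heavy levels, so that $h=O(\log^* n)$.

Suppose that $j$ is alternating. Exactly one simple factor of $M_j$ acts nontrivially on the children of any given $j$-block. The union of the $j$-blocks belonging to one factor is a {\em $j$-strip}, and we denote its size by $s_j$. Since $d_j\ge7$, the factor acts equivalently on all of these blocks. Grouping together children with the same stabilizer in the factor divides the strip into $d_j$ {\em columns}, each containing one child of each $j$-block of the strip. Both the strips and the columns are block systems for $P$. This is the familiar description of diagonal subgroups, used for distinguishing numbers in \cite{dhm}.

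We have $\prod_j|M_j|\le|P|\le q^{\beta k}$, and $d^d\le(d!/2)^2$ for $d\ge7$. Hence
\begin{equation}\label{e:budget}
\sum_{j\text{ alternating}}\frac{d_j\log_qd_j}{s_j}\le2\beta .
\end{equation}

For heavy $j$ and $i\ge j$, let $\ell_{j,i}$ be the number of $j$-blocks common to a $j$-strip and an $i$-block that meets it. By transitivity, this does not depend on the choices, and it is nondecreasing in $i$. We say that $j$ is {\em linked at level $i$} if $\ell_{j,i}>m_j$. The next lemma describes how strips of different levels meet.

\begin{lemma}\label{l:cross}
Let $j$ be alternating and let $j'<j$ be heavy. Either every $j'$-strip lies in a $j$-column, or $j'$ is linked at level $j$. More precisely, say that $j'$ {\em crosses} $j$ if the first alternative fails. Then $\ell_{j',j}\ge d_j$ whenever $j'$ crosses $j$. Each $j$-strip $S$ is invariant under a subgroup $N_S$ of $P$ that is transitive on its columns and fixes every $j'$-column meeting $S$, for every $j'$ crossing $j$.
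\end{lemma}

\begin{proof}
Choose a prime $p$ with $d_j/2<p<d_j$, so that $p>m_{j-1}$. Lift each $p$-cycle in the factor of $M_j$ belonging to $S$ to a $p$-element of $P$, and let $N_S$ be generated by these lifts. It fixes every $j$-block and induces $\Alt(d_j)$ on the columns of $S$. A generator acts trivially on each $(j-1)$-block that it fixes, so it moves only coordinates in its own $p$ columns.

Suppose that $j'$ crosses $j$, and let $S'$ be a $j'$-strip meeting $S$. By transitivity, $S'$ does not lie in a $j$-column. If $S'\not\subseteq S$, then every generator fixes a coordinate of $S'$ and so preserves $S'$. Otherwise $S'$ meets two columns of $S$. Generators that fix one of these columns preserve $S'$ and can move the other to any third column, so $S'$ meets every column. Again every generator fixes a coordinate of $S'$ and preserves it.

Therefore $S'$ meets all children of any $j$-block of $S$ that it meets, and $\ell_{j',j}\ge d_j>m_{j'}$. As $S'$ has $d_{j'}<p$ columns, each generator fixes all of them.
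\end{proof}

We now estimate $\gamma_K(F)$ one level at a time. Let $F_j$ be the set of $j$-blocks meeting $F$, and extend the definition of $\gamma_K$ to sets of blocks in the obvious way. Put
$$w_j(F)=\begin{cases}|F_j|\log_q|Q_j|&\text{if $j$ is not heavy,}\\
(\text{number of $j$-strips meeting }F)\cdot d_j\log_qd_j&\text{if $j$ is heavy.}\end{cases}$$
This is nondecreasing in $F$. Call $F$ {\em saturated at level $j$} if it is a union of $j$-blocks and, in case $j$ is heavy, every $j$-strip meeting $F$ either lies in $F$ or shares more than $m_j$ of its $j$-blocks with $F$.

\begin{lemma}\label{l:weights}
Let $K\le G$ and $F\subseteq X$.

(1) We have $\gamma_K(F_{j-1})\le\gamma_K(F_j)+w_j(F)$. The last term may be omitted if $j$ is heavy and $K$ fixes every $j$-column meeting $F$.

(2) The sum of $w_j(F)$ over the levels at which $F$ is saturated is $O(\beta|F|)$.

(3) If $j$ is alternating, a union of $j$-strips is saturated at every level up to $j$.
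\end{lemma}

\begin{proof}
Part (1) is clear if $j$ is not heavy. If $j$ is heavy, then $K_{(F_j)}$ fixes the strips meeting $F$, and each member of $F_{j-1}$ is the intersection of a member of $F_j$ with a column meeting $F$. Both assertions follow.

In (2), the levels that are not heavy contribute $O(|F|)$ by Lemma \ref{l:levels}. A heavy level contributes at most $|F|(s_j^{-1}+m_j^{-2})d_j\log_qd_j$, and we apply \eqref{e:budget}. Part (3) follows from Lemma \ref{l:cross}.
\end{proof}

The central step of the proof shows that Lemma \ref{l:settle} survives when we leave certain heavy levels out of the estimate. We remove these levels one by one, each time enlarging the set along strips.

\begin{lemma}\label{l:key}
Suppose that $K=K_t$ fixes every $i$-block. Let $a\le i$, let $F$ be a nonempty union of $a$-blocks, and let $J$ be a set of heavy levels not exceeding $a$. Suppose that $B\ge\beta$ and
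$$\gamma_K(F_a)+\sum_{j\le a,\ j\notin J}w_j(F)\le B|F|.$$

(1) If no member of $J$ is linked at level $i$, then some coordinate of $F$ is settled after $O(h^3(B+\lambda))$ further steps.

(2) Suppose that $a<i$, that no member of $J$ is linked at level $i-1$, and that $F$ lies in an $i$-block $\Gamma$ with $\gamma_K(\Gamma_{i-1})\le B|F|$. Then some coordinate of $F$ is settled after $O(h^6(B+\lambda))$ further steps.
\end{lemma}

\begin{proof}
We prove (1) first and then (2), by the same argument. Put $\varepsilon=1/(4h)$. The levels $j\in J$ take turns in decreasing order, each turn lasting a fixed number of steps. We maintain a set $F^*\subseteq F$, initially equal to $F$, with the following property. When the turn of $j$ begins, $F^*$ is a union of $j$-blocks, and the current stabilizer $K'$ fixes every column that meets $F^*$ and belongs to a level of $J$ above $j$. By Lemma \ref{l:weights}(1),
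$$\gamma_{K'}(F^*_j)\le B|F|.$$

Let $K''$ be the stabilizer at the end of the turn. Call a $j$-strip {\em bad} if more than $\varepsilon d_j$ of its columns are not fixed by $K''$. We claim that, if the turn is long enough, the bad strips contain at most $\varepsilon|F|$ coordinates of $F^*$. Suppose otherwise.

{\em Case 1}: $j$ is not linked at level $i$. Let $E$ be the union of the bad strips meeting $F^*$, so that $|E|>\varepsilon|F|$. The group $K'_{(F^*_j)}$ fixes each of these strips and each $i$-block. Its orbits on $E_j$ therefore have length at most $\ell_{j,i}\le m_j$. Hence
$$\gamma_{K'}(E_j)\le B|F|+|E_j|\log_qm_j\le B|F|+|E|.$$
By Lemma \ref{l:weights}, $\gamma_{K'}(E)=O(hB|E|)$.

Let $E'$ be the part of $E$ lying in $j$-columns not fixed by $K''$. Then $|E'|>\varepsilon|E|$, so $\gamma_{K'}(E')=O(h^2B|E'|)$. No coordinate of $E'$ is settled at the end of the turn. This contradicts Lemma \ref{l:settle} if the turn lasts a suitable multiple of $h^2(B+\lambda)$ steps.

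{\em Case 2}: $j$ is linked at level $i$. This occurs only in part (2). Let $E$ be the intersection of $\Gamma$ with the union of the bad strips meeting $F^*$. Again $|E|>\varepsilon|F|$. The subgroup of $K'$ fixing each member of $F^*_j$ and each child of $\Gamma$ has orbits of length at most $\ell_{j,i-1}\le m_j$ on $E_j$. Hence
$$\gamma_{K'}(E_j)\le2B|F|+|E|.$$

Let $J'$ be the set of heavy levels below $j$ that are not linked at level $i$. We check that $E$ is saturated at each level $j'\le j$ outside $J'$. This is clear if $j'=j$ or if $j'$ is not heavy. If $j'$ crosses $j$, it follows from Lemma \ref{l:cross}. Otherwise $E$ contains the whole intersection of $\Gamma$ with any $j'$-strip that meets $E$, and $j'$ is linked at level $i$.

Define $E'$ from $E$ as in Case 1. It is a union of $(j-1)$-blocks with $|E'|>\varepsilon|E|$, and Lemma \ref{l:weights} gives
$$\gamma_{K'}(E'_{j-1})+\sum_{j'<j,\ j'\notin J'}w_{j'}(E')=O(h^2B|E'|).$$
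Part (1), applied to $E'$ and $J'$, gives a contradiction if the turn lasts a suitable multiple of $h^5(B+\lambda)$ steps. This proves the claim.

At the end of the turn, we delete from $F^*$ the coordinates in $j$-columns not fixed by $K''$. We lose at most $\varepsilon|F|$ coordinates in bad strips. Since $F^*$ is a union of $j$-blocks, we lose at most $\varepsilon|F|$ in the other strips. What remains is a union of $(j-1)$-blocks, as the next turn requires.

After at most $h$ turns, we have $|F^*|\ge|F|/2$, and the current stabilizer $K'$ satisfies $\gamma_{K'}(F^*)\le B|F|\le2B|F^*|$. Lemma \ref{l:settle} completes the proof.
\end{proof}

We can now descend through the levels. Call $i$ {\em critical} if some heavy level below $i$ is linked at level $i$ but not at level $i-1$. There are at most $h$ critical levels. Between them, we can descend by a logarithm at a time.

\begin{lemma}\label{l:range}
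Suppose that $K_t$ fixes every $i$-block. Let $a\le i$ satisfy $m_a\ge\ln m_i$, and suppose that none of $a+1,\ldots,i$ is critical. Then every $a$-block is fixed after $O(h^3(\beta+\lambda))$ further steps.
\end{lemma}

\begin{proof}
Let $F$ be an $a$-block, so that $\gamma_{K_t}(F_a)\le\log_qm_i\le2|F|$. Let $J$ be the set of heavy levels up to $a$ that are not linked at level $i$. Every other heavy level up to $a$ is linked at level $a$. So $F$ is saturated at all levels up to $a$ outside $J$, and Lemma \ref{l:key}(1) applies with $B=O(\beta)$. A block containing a settled coordinate is fixed.
\end{proof}

It remains to pass a single level, which may be critical or of very large degree. For this we use a standard consequence of supermodularity.

\begin{lemma}\label{l:support}
Let $Q$ be transitive of degree $d$. A subgroup of $Q$ that moves exactly $s$ points has order at most $|Q|^{s/d}$.
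\end{lemma}

\begin{proof}
Let $Q[S]$ be the subgroup of elements supported in $S$. Then
$$|Q[S]|\,|Q[S']|\le|Q[S\cup S']|\,|Q[S\cap S']|.$$
So the sets maximizing $|Q[S]|/|Q|^{|S|/d}$ are closed under unions. Their union is invariant under $Q$, and hence is empty or the whole domain. The maximum is therefore $1$.
\end{proof}

\begin{lemma}\label{l:layer}
Suppose that $i\ge1$ and that $K=K_t$ fixes every $i$-block. Then every $(i-1)$-block is fixed after $O(h^6(\beta+\lambda))$ further steps.
\end{lemma}

\begin{proof}
{\em Case 1}: $i$ is alternating. Let $S$ be an $i$-strip. By Lemma \ref{l:weights} and \eqref{e:budget},
$$\gamma_K(S)\le d_i\log_qd_i+\sum_{j<i}w_j(S)=O(\beta|S|).$$
Lemma \ref{l:settle} thus applies, with $B=O(\beta)$, to every subset containing at least half of $S$. So after $O(\beta+\lambda+h)$ steps, more than half of $S$ is settled. Let $K'$ be the stabilizer at that time.

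Let $V$ be the set of $x\in S$ such that $K'$ fixes the $j$-column through $x$ for every heavy $j$ crossing $i$. This set contains the settled coordinates of $S$ and is invariant under $N_S$. It therefore contains more than half of each column $Y$ of $S$.

Put $F=V\cap Y$. The stabilizer of $Y$ in $K'$ fixes all $(i-1)$-blocks of $Y$, so $\gamma_{K'}(F_{i-1})\le\log_qd_i\le2\beta|Y|$ by \eqref{e:budget}. When we apply Lemma \ref{l:weights}(1) to $F$, the levels crossing $i$ may be omitted. At every other level below $i$, the column $Y$ is saturated. Hence $\gamma_{K'}(F)=O(\beta|F|)$. By Lemma \ref{l:settle}, the column $Y$ is fixed after $O(\beta+\lambda+h)$ more steps, and so are its $(i-1)$-blocks.

{\em Case 2}: $i$ is not alternating. Every $F\subseteq X$ has $\gamma_K(F)\le|F|\log_qm_i$. So if $m_i$ is below any given absolute constant, we may apply Lemma \ref{l:settle} to each $(i-1)$-block. Assume from now on that $m_i$ is large.

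Let $\Gamma$ be an $i$-block, and put $\Phi=\gamma_K(\Gamma_{i-1})$. Let $F$ be any nonempty union of children of $\Gamma$ with $|F|\ge\Phi$. Let $J$ be the set of heavy levels below $i$ that are not linked at level $i-1$. Then $F$ is saturated at the other levels below $i$, and Lemma \ref{l:key}(2) applies with $a=i-1$ and $B=O(\beta)$.

Consequently, after $O(h^6(\beta+\lambda))$ steps, the union of the children of $\Gamma$ that are still moved is empty or has size less than $\Phi$. By Lemmas \ref{l:support} and \ref{l:levels}, the new value of $\Phi$ is at most
$$\frac{\Phi}{m_{i-1}d_i}\log_q|Q_i|=O(m_i^{-1/4}\Phi).$$
Initially $\Phi=O(m_i^{3/4})$, so four applications of this argument give $\Phi<1$. After a fifth, no child of $\Gamma$ is moved.
\end{proof}

We are ready to assemble these lemmas.

\begin{proof}[Proof of Theorem \ref{t:main}]
At time $0$, the single block $X$ is fixed. Suppose that all $i$-blocks are fixed, where $i\ge1$. Let $a$ be the least level satisfying the hypotheses of Lemma \ref{l:range}; note that $i$ itself satisfies them. We apply that lemma and then, if $a\ge1$, apply Lemma \ref{l:layer} to reach level $a-1$. This takes $O(h^6(\beta+\lambda))$ steps.

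By the minimality of $a$, either $a=0$, or $a$ is critical, or $m_{a-1}<\ln m_i$. Hence we reach level $0$ after at most $h+\log^* k+1$ repetitions. Now every coordinate is fixed, and Lemma \ref{l:settle}, applied to single coordinates, settles them all. The stabilizer is trivial after $O(h^7(\beta+\lambda))$ steps in total.
\end{proof}

\section{The iterated wreath product action}\label{s:lower}

In this section we show that the iterated logarithm belongs in Theorem \ref{t:main}. The idea is that a large symmetric group forces the greedy algorithm to use almost every orbit somewhere, including orbits that make no progress on a whole block. A small instance of this behavior appears in the soluble example of \cite{bdr}.

Fix $s\ge1$. Let $A$ be a permutation group on $\Lambda$ that fixes a point $0$. Write $r(A)$ for its number of orbits on $\Lambda^s$, and $u(A)$ for its number of regular orbits on $\Lambda^{s+1}$. Let $g(A)$ be the least length of a greedy base for $A$. All wreath products below act in product action, with the zero function as their fixed point.

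\begin{thm}\label{t:lower}
Suppose that $u(H)>r(H)$. Then there are transitive groups $P_1,P_2,\ldots$ such that $A_j=H\wr P_j$ has degree $n_j$ and
$$b(A_j)\le s+1,\qquad g(A_j)\ge sj,\qquad\log^* n_j\le j+O_{H,s}(1).$$
\end{thm}

We call the sequence of values taken at a coordinate its {\em history}. The first lemma says that an untouched coordinate starts the algorithm afresh.

\begin{lemma}\label{l:inherit}
Let $\omega_1,\ldots,\omega_t$ be a greedy sequence for $A\wr Q$, with $t\ge s$. Suppose that some history begins with $s$ zeros. Then some history consists of $s$ zeros followed by a greedy sequence for $A$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=s$ being trivial. Suppose that $x$ has such a history up to time $t-1$, and let $K$ be the stabilizer at that time. Every coordinate in $x^K$ then has such a history. Let $J_y\le A$ be the stabilizer of the history of $y$ up to time $t-1$. Call $y$ {\em good} for a function $\omega$ if $\omega(y)$ lies in a largest orbit of $J_y$.

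Suppose that no coordinate in $x^K$ is good for $\omega=\omega_t$. Change $\omega$ at $x$ to obtain a function $\omega'$ for which $x$ is good. Since $K_{\omega'}$ preserves goodness for $\omega'$, it fixes $x$. The stabilizer of $x$ in $K$ is $J_x\times K^*$, where $K^*$ acts on the other coordinates. Therefore
$$|K_{\omega'}|=|(J_x)_{\omega'(x)}|\,|K^*_\omega|<|(J_x)_{\omega(x)}|\,|K^*_\omega|\le|K_\omega|,$$
which contradicts the choice of $\omega_t$.
\end{proof}

The second lemma produces an untouched coordinate.

\begin{lemma}\label{l:force}
Let $p$ be prime, let $\kappa=2p|\Lambda|r(A)^p$, and let $m=\kappa^s$. In every greedy sequence for $A\wr(C_p\wr S_m)$, some history begins with $s$ zeros.
\end{lemma}

\begin{proof}
Write the group as $E\wr S_m$, where $E=A\wr C_p$ acts on $\Lambda^p$. We show that for each $t\le s$, at least $\kappa^{s-t}$ of the $m$ histories of length $t$ lie in one $E$-orbit whose members vanish throughout at one of the $p$ positions. This is clear for $t=0$.

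Given such an orbit at time $t<s$, let $I$ be the set of all indices whose histories lie in it. After conjugating by an element of $E^m$, we may assume that these histories are equal and vanish at position $c$. Let $J$ be their stabilizer in $E$. Then $J\wr\Sym(I)$ is a direct factor of the current stabilizer, so the restriction of $\omega_{t+1}$ to $I$ lies in a largest orbit of this factor. If $m_O$ of its values lie in the $J$-orbit $O$, that orbit has length
$$|I|!\prod_O\frac{|O|^{m_O}}{m_O!}.$$

As $t<s$, the group $J$ has at most $r(E)\le r(A)^p$ orbits. Choose one, $O'$, with $m_{O'}\ge|I|/r(A)^p$. Take $v\in O'$, replace $v(c)$ by $0$ to obtain $v_0$, and let $O$ be the orbit of $v_0$. An element of $J_{v_0}$ fixing the pair $(c,v(c))$ also fixes $v$, so $|O|\ge|O'|/(p|\Lambda|)$. Moving a value from $O'$ to $O$ cannot increase the orbit length. Hence
$$m_O+1\ge\frac{m_{O'}|O|}{|O'|}\ge2\kappa^{s-t-1},$$
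and this also holds if $O=O'$. The indices with values in $O$ complete the induction.
\end{proof}

It remains to keep the base size small. For this we count regular orbits as in \cite[Theorem 2.3]{chan}.

\begin{proof}[Proof of Theorem \ref{t:lower}]
Call $A$ {\em ample} if $u(A)\ge2r(A)^s$. An ample group has base size at most $s+1$.

Let $u(A)\ge2$, let $E=A\wr C_p$ with $p$ prime, and let $m\ge r(A)^p$. A function has trivial stabilizer in a wreath product exactly when its values lie in regular orbits and these orbits form a distinguishing coloring. Hence
$$u(E)=\frac{u(A)^p-u(A)}{p}\ge\frac{u(A)^p}{2p},\qquad u(E\wr S_m)=\binom{u(E)}{m}.$$
Also $r(E\wr S_m)=\binom{r(E)+m-1}{m}\le4^m$. Since $\binom Um\ge(U/m)^m$ for $U\ge m$, the group $E\wr S_m$ is ample provided that
\begin{equation}\label{e:ample}
u(A)^p\ge4^{s+1}pm.
\end{equation}

For $A=H$, this holds with $m=r(H)^p$ and $p$ large. We obtain a nontrivial ample group $A_0$. Given an ample group $A_j$ of degree $n_j$, choose a prime $p=O_s(\ln n_j)$ with $2^p\ge4^{s+1}p(2pn_j)^s$, and take $m$ as in Lemma \ref{l:force}. Then \eqref{e:ample} holds, so $A_{j+1}=A_j\wr(C_p\wr S_m)$ is ample. Each $A_j$ has the form $H\wr P_j$ with $P_j$ transitive.

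Every history of a base for $A_{j+1}$ is a base for $A_j$. So Lemmas \ref{l:force} and \ref{l:inherit} give $g(A_{j+1})\ge s+g(A_j)$.

Finally, $r(A_j)\le n_j^s$ gives $\ln\ln n_{j+1}=O_s((\ln n_j)^2)$. For a suitable constant $c$ depending on $s$, the numbers $y_j=2\ln\ln n_j+c$ therefore satisfy $y_{j+1}\le e^{y_j}$. The bound on $\log^* n_j$ follows.
\end{proof}

\begin{cor}\label{c:sharp}
Let $L$ be primitive and not regular, and let $n$ be at least its degree. Among the primitive subgroups $G$ of product actions $L\wr S_k$ of degree at most $n$, the greatest value of $\Gr(G)/b(G)$ lies between $c_L\log^* n$ and $C_L(\log^* n)^7$, for positive constants $c_L$ and $C_L$.
\end{cor}

\begin{proof}
The upper bound is Corollary \ref{c:prim}(1). For the lower bound, let $H$ be a point stabilizer in $L$. As $s\to\infty$, we have $r(H)\sim q^s/|H|$ and $u(H)\sim q^{s+1}/|H|$. So we may fix an $s$ for which Theorem \ref{t:lower} applies. The group $L\wr P_j$ is primitive \cite{cameron}, with point stabilizer $A_j$. Its base size is at most $s+2$, and all of its greedy bases have length greater than $sj$. Its degree is at most $n$ whenever $j\le\log^* n-O_L(1)$.
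\end{proof}

For $L=S_3$, we have $r(H)=(3^s+1)/2$ and $u(H)=(3^{s+1}-1)/2$, so every $s\ge1$ is allowed. Thus the factor $\log^* n$ really multiplies the base size, and it already appears at base size $3$. Taking instead $H=1$, $q=2$, and $s=1$ gives transitive groups $P$ with $D(P)\le4$ for which the procedure in Corollary \ref{c:color} needs at least $\log^* k-O(1)$ rounds.

\section{Discussion and open questions}

Corollary \ref{c:sharp} places the worst ratio for a fixed component between the first and seventh powers of $\log^* n$. We have not determined the exponent. Most of the loss occurs in Lemma \ref{l:key}, which treats the heavy levels separately, and we expect the lower bound to be correct.

Theorem \ref{t:main} controls the effect of an arbitrary transitive top group, but it says nothing new about a basic component whose elements may fix many points. For example, it does not improve Blaha's bound for a classical group of large dimension acting on subspaces. We ask whether $\lambda$ can be replaced by $b(L)$ whenever $L$ is a basic primitive group. More generally, does every primitive group of degree $n$ satisfy
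$$\Gr(G)=O\bigl(b(G)\log^* n\bigr)?$$
By Section \ref{s:lower}, this would be the best possible form of Cameron's conjecture.

Finally, we used the transitivity of $P$ to obtain levels and strips of uniform size. It would be interesting to know whether Corollary \ref{c:color} holds for all permutation groups.

\end{document}
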